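\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsfonts, amsmath, amssymb}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Exact Index of Bipolar Surfaces to Otsuki Tori\\ and Lawson Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The bipolar surfaces $\widetilde O_{p/q}$ to Otsuki tori are minimal tori in
$\Sph^4$ labelled by the rational numbers $p/q\in(1/2,\sqrt2/2)$. We compute
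their Morse index and nullity for every $p/q$ by solving the Jacobi equation
explicitly. This proves a conjecture of Morozov and gives the optimal constant
in it. The same method yields the index and the nullity of all bipolar Lawson
tori and Klein bottles.
\end{abstract}

\section{Introduction}

This paper is devoted to the second variation of area for two classical families
of minimal surfaces in $\Sph^4$. The first family comes from the Otsuki tori
$O_{p/q}$, the rotational minimal tori in $\Sph^3$ found in~\cite{otsuki}. They
are labelled by the irreducible fractions $p/q\in(1/2,\sqrt2/2)$,
see~\cite{penskoi-otsuki}. Lawson's bipolar construction~\cite{lawson} turns
$O_{p/q}$ into a minimal torus $\widetilde O_{p/q}$ in $\Sph^4$. The second
family consists of the bipolar surfaces $\tilde\tau_{m,k}$ to the Lawson surfaces
$\tau_{m,k}$.

The scalar spectral problems attached to these surfaces are well understood. The
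Laplace eigenvalues less than~$2$ were counted by
Penskoi~\cite{penskoi-lawson,penskoi-otsuki} for $\tau_{m,k}$ and $O_{p/q}$, by
Lapointe~\cite{lapointe} for $\tilde\tau_{m,k}$, and by
Karpukhin~\cite{karpukhin} for $\widetilde O_{p/q}$. The index of $O_{p/q}$ was
found by Morozov and Penskoi~\cite{morozov-penskoi}. In codimension two the
Jacobi operator is a coupled system, and less is known; see~\cite{kusner-wang}
for tori in $\Sph^4$ and~\cite{ball-madnick} for recent results on minimal
spheres. To our knowledge, the best result on $\widetilde O_{p/q}$ is that of
Morozov~\cite{morozov}. He proved that for $p/q$ in an unspecified neighbourhood
of $\sqrt2/2$ the nullity lies between $9$ and $13$, and
\begin{equation}\label{eq:morozov}
\Ind\widetilde O_{p/q}\in\begin{cases}
[6q+8p-3,\ 10q+4p-5],&\text{$q$ is odd;}\\
[3q+4p-3,\ 5q+2p-5],&\text{$q$ is even.}
\end{cases}
\end{equation}
On the basis of numerical experiments he conjectured~\cite[Conjecture~1]{morozov}
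that for some $r_0\in(2/3,\sqrt2/2)$ and all $p/q<r_0$ the index equals the
lower bound in~\eqref{eq:morozov} and the nullity equals~$9$.

We find both quantities for all $p/q$. The answer involves two complete elliptic
integrals,
\begin{align}
r(c)&=\frac1\pi\int_0^\pi
\sqrt{\frac{\cos^2\beta+c\sin^2\beta}{1+\cos^2\beta+c\sin^2\beta}}\,d\beta,
\label{eq:r}\\
I(c)&=\frac1\pi\int_0^\pi\frac{\cos^2\gamma\,d\gamma}
{\bigl(1+c+\cos^2\gamma+(1-c)\cos^4\gamma\bigr)
\sqrt{\sin^2\gamma+c(1+\cos^2\gamma)}}.\label{eq:I}
\end{align}
The function $r$ is an increasing bijection $(0,1)\to(1/2,\sqrt2/2)$. Put
$$
c_0=\frac{\sqrt3}2,\qquad r_0=r(c_0),\qquad
\psi(c)=\sqrt{3(4c^2-3)}\;I(c)\quad(c_0\leqslant c\leqslant1).
$$

\begin{theorem}\label{th:main}
1) If $1/2<p/q<r_0$, then
$$
\Ind\widetilde O_{p/q}=\begin{cases}
6q+8p-3,&\text{$q$ is odd;}\\
3q+4p-3,&\text{$q$ is even,}
\end{cases}
\qquad\Nul\widetilde O_{p/q}=9.
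$$

2) Let $r_0<p/q<\sqrt2/2$ and define $c$ by $r(c)=p/q$. Put $M=q\psi(c)$ if $q$
is odd and $M=(q\psi(c)-1)/2$ if $q$ is even. Then
$$
\Ind\widetilde O_{p/q}=\begin{cases}
6q+8p-5+4\lceil M\rceil,&\text{$q$ is odd;}\\
3q+4p-3+4\lceil M\rceil,&\text{$q$ is even,}
\end{cases}
\qquad
\Nul\widetilde O_{p/q}=\begin{cases}
9,&M\notin\Z;\\
13,&M\in\Z.
\end{cases}
$$
\end{theorem}

Since $c_0>4/5$, the integrand in~\eqref{eq:r} exceeds $2/3$ for $c=c_0$. Thus
$r_0>2/3$ (numerically, $r_0\approx0.6945$), and part~1) proves Morozov's
conjecture. In particular, $\Ind\widetilde O_{2/3}=31$. By part~2), the
conjectured formula fails for every $p/q>r_0$ with odd $q$, so $r_0$ is optimal.
The next theorem shows that the two parts cover all fractions and that the
nullity is almost always~$9$.

\begin{theorem}\label{th:arith}
1) The number $r_0$ is irrational.

2) For each $\varepsilon>0$ the number of fractions $p/q$ with $q\leqslant Q$
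and $\Nul\widetilde O_{p/q}\ne9$ is $O(Q^\varepsilon)$.
\end{theorem}

The total number of fractions with $q\leqslant Q$ is of order $Q^2$. We have not
been able to decide whether the case $M\in\Z$ occurs at all, see
Remark~\ref{rem:disc}.

According to the concluding remark of~\cite{morozov}, the index of
$\tilde\tau_{m,k}$ was known only for $(m,k)=(3,1)$, by~\cite{knps}. Our argument
covers this whole family as well.

\begin{theorem}\label{th:lawson}
Let $m>k\geqslant1$ be coprime. Then the surface $\tilde\tau_{m,k}$ in $\Sph^4$
has
$$
\Ind\tilde\tau_{m,k}=\begin{cases}
8m+4k+2\bigl\lceil2\sqrt{m^2+k^2}\,\bigr\rceil-5,&\text{$mk$ is even;}\\[2pt]
4m+2k+2\bigl\lceil\sqrt{m^2+k^2}\,\bigr\rceil-5,&mk\equiv1\pmod4;\\[2pt]
2m+k+2\bigl\lceil\frac12\sqrt{m^2+k^2}\,\bigr\rceil-5,&mk\equiv3\pmod4.
\end{cases}
$$
Its nullity is $11$ if $m^2+k^2$ is a perfect square and $9$ otherwise.
\end{theorem}

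Let us outline the proof. As in~\cite{morozov}, separation of variables leads to
$2\times2$ Sturm-Liouville operators with a frequency $l$ and a quasiperiodic
boundary condition with multiplier $e^{i\pi\xi}$. This reduction and the
eigenvalue counts on $\widetilde O_{p/q}$ for $l=0$ and $l\geqslant3$ are due to
Morozov; we rederive them in the form that we need. He treated $l=1,2$ by
perturbation from the Clifford torus. We settle $l=2$ by a positivity argument.
The main new step is that for each \emph{real} $l\in(0,2)$ the Jacobi system
reduces to the Lam\'e equation and a first order system solvable by quadratures.
This locates all the pairs $(l,\xi)$ at which an eigenvalue vanishes. There are
just enough of them to account for the disappearance of the negative eigenvalues
as $l$ grows, and this determines the index.

The explicit solutions were suggested by two classical ideas. One is that Killing
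fields along the associated family of a minimal surface give Jacobi fields (the
``squared eigenfunctions'' of soliton theory). The other is Hermite's way of
solving the Lam\'e equation through the product of two solutions. All the
formulas are verified directly below.

Section~\ref{sec:prelim} contains the notation and a conformal parametrization of
$\widetilde O_{p/q}$. Theorems~\ref{th:main}, \ref{th:arith},
and~\ref{th:lawson} are proved in sections~\ref{sec:main}, \ref{sec:arith},
and~\ref{sec:lawson} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}\label{sec:not}

Let $\Sigma$ be a closed immersed minimal surface in $\Sph^4$ with second
fundamental form $B$. Its Jacobi operator acts on normal fields by
$$
LX=\Delta^\bot X-2X-\mathcal BX,\qquad
\mathcal BX=\sum_{i,j=1}^2\langle B(e_i,e_j),X\rangle B(e_i,e_j),
$$
where $\Delta^\bot=(\nabla^\bot)^*\nabla^\bot$ and $e_1,e_2$ is an orthonormal
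tangent frame. The \emph{index} $\Ind\Sigma$ is the number of negative
eigenvalues of $L$, and the \emph{nullity} is $\Nul\Sigma=\dim\ker L$.
Eigenvalues are always counted with multiplicity. For a statement $\mathcal S$,
the symbol $[\mathcal S]$ equals $1$ if $\mathcal S$ is true and $0$ otherwise.

We use the following standard facts of Floquet theory~\cite{eastham}. Let $V$ be
a smooth real $Y$-periodic function. For $\xi\in[0,1]$ let
$\lambda_1(\xi)\leqslant\lambda_2(\xi)\leqslant\ldots$ be the eigenvalues of
$-\partial_y^2+V$ on the functions satisfying
\begin{equation}\label{eq:bc-scalar}
F(y+Y)=e^{i\pi\xi}F(y).
\end{equation}
Then $\lambda_k$ is strictly increasing for odd $k$ and strictly decreasing for
even $k$, and $\max\lambda_k\leqslant\min\lambda_{k+1}$. If $\lambda$ is in the
range of $\lambda_k$, then the mean number of zeros per period of a nontrivial
real solution of $-F''+VF=\lambda F$ lies in $[k-1,k]$.

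For systems we use the following observation in place of oscillation theory.

\begin{claim}\label{cl:count}
Let $\lambda_1(t)\leqslant\lambda_2(t)\leqslant\ldots\nearrow+\infty$ be
continuous functions on $[t_0,t_1]$. Let $N(t)$ and $Z(t)$ be the numbers of
negative and zero terms of this sequence. Then
$$
N(t_0)-N(t_1)\leqslant\sum_{t_0<t'\leqslant t_1}Z(t').
$$
If equality holds, then $N(t)=N(t_1)+\sum_{t<t'\leqslant t_1}Z(t')$ for all
$t\in[t_0,t_1]$.
\end{claim}

\begin{proof}
If $N(t_1)<k\leqslant N(t_0)$, then $\lambda_k(t_0)<0\leqslant\lambda_k(t_1)$, so
$\lambda_k$ has a zero in $(t_0,t_1]$. This proves the inequality. It is the sum
of the analogous inequalities for $[t_0,t]$ and $[t,t_1]$, so equality in it
forces equality in both.
\end{proof}

\subsection{Bipolar surfaces to Otsuki tori}\label{sec:bip}

Fix $c\in(0,1)$ and put $\mu_\pm=\sqrt{1\pm c}$. Define $\gamma(y)$ and $Y>0$ by
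$$
\gamma'=\sqrt{\sin^2\gamma+c(1+\cos^2\gamma)},\qquad\gamma(0)=0,\qquad
\gamma(Y)=\pi,
$$
and put
$$
s=-\mu_-\cos\gamma,\qquad w_-=\mu_-\sin\gamma,\qquad w_+=\gamma',\qquad
\rho=1-s^2\in[c,1].
$$
The functions $s,w_-$ are $Y$-antiperiodic and $w_+,\rho$ are $Y$-periodic. The
function $w_-$ is odd and the other three are even. We have $w_\pm^2=\rho\pm c$,
$s'=w_+w_-$, and $w_\pm'=-sw_\mp$. Hence
\begin{equation}\label{eq:ode}
s'^2=\rho^2-c^2,\qquad\rho'=-2ss',\qquad s''=-2\rho s,\qquad
w_\pm''=(\mu_\pm^2-2\rho)w_\pm.
\end{equation}
Further, put $\theta(y)=\int_0^yc\rho^{-1}dy$ and $f=\sqrt\rho\,e^{i\theta}$.
From $f'/f=(ic-ss')/\rho$ and~\eqref{eq:ode} we get
\begin{equation}\label{eq:f}
f''=(1-2\rho)f,\qquad|f'|^2+s'^2=\rho.
\end{equation}
The substitution $\tan\gamma=\sqrt c\tan\beta$ gives
$$
\theta(Y)=\int_0^\pi\frac{c\,d\gamma}{\rho\sqrt{\rho+c}}=\pi r(c).
$$
We often write $r$ and $\psi$ for $r(c)$ and $\psi(c)$.

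Consider the map
\begin{equation}\label{eq:u}
u(x,y)=\bigl(f(y)\cos x,\ f(y)\sin x,\ s(y)\bigr)\in\Sph^4\subset\C^2\times\R.
\end{equation}
It induces the metric $\rho(dx^2+dy^2)$ and satisfies $u_{xx}+u_{yy}=-2\rho u$,
so it is a minimal immersion. Up to the order of the coordinates, it is the
immersion of~\cite[sec.~2.4]{karpukhin} and~\cite[sec.~2.2]{morozov}. In the
notation of the latter, $c=\cos^2b$, $s=\sin\varphi$, $x=\alpha$, and
$dt=2\pi\rho\,dy$. If $r(c)=p/q$, then $\widetilde O_{p/q}$ is the torus
$\R^2/\Lambda$ immersed by $u$. Here $\Lambda$ is generated by $(2\pi,0)$ and
$(0,2qY)$ for odd $q$, and by $(2\pi,0)$ and $(\pi,qY)$ for even $q$.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Unless $p/q$ is mentioned, $c\in(0,1)$ is arbitrary in this section.

\subsection{Jacobi operator}

Put
$$
a=\frac{s'}\rho,\qquad V_1=1-2\rho-\frac{3c^2}{\rho^2},\qquad
V_2=V_1+\frac{2c^2}\rho,
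$$
and note that $a^2=1-c^2/\rho^2<1$. For $l\in\R$ define an operator on vector
functions $\h(y)=(h_1,h_2)$ by
$$
H_l=-\partial_y^2+\begin{pmatrix}l^2+V_1&-2la\\-2la&l^2+V_2\end{pmatrix}.
$$
It equals $\rho S_l$ in the notation of~\cite{morozov}. The fields
$$
n_1=\frac{(if\sin x,\ -if\cos x,\ 0)}{\sqrt\rho},\qquad
n_2=\frac{\bigl(i(sf'-s'f)\cos x,\ i(sf'-s'f)\sin x,\ c\bigr)}{\sqrt\rho}
$$
form an orthonormal normal frame along $u$. If $r(c)=p/q$, this frame is
$\Lambda$-invariant. We denote the section $f_1n_1+f_2n_2$ of the complexified
normal bundle by $\left[\begin{smallmatrix}f_1\\f_2\end{smallmatrix}\right]$.

\begin{proposition}\label{pr:jac}
Let $X_l(\h)=e^{ilx}\left[\begin{smallmatrix}h_1\\-ih_2\end{smallmatrix}\right]$.
Then $\rho LX_l(\h)=X_l(H_l\h)$.
\end{proposition}

\begin{proof}
Using $\bar ff'=ic-ss'$, we find $u_{xx}^\bot=-u_{yy}^\bot=cs\rho^{-1/2}n_2$ and
$u_{xy}^\bot=-c\rho^{-1/2}n_1$, and then
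\begin{equation}\label{eq:data}
\langle\partial_xn_1,n_2\rangle=-a,\qquad\langle\partial_yn_1,n_2\rangle=0,\qquad
\mathcal B=\frac{2c^2}{\rho^3}\diag(1,s^2).
\end{equation}
Since $\rho\Delta^\bot=-(\nabla_x^\bot)^2-(\nabla_y^\bot)^2$, it follows that
$$
\rho L\begin{bmatrix}f_1\\f_2\end{bmatrix}=
\begin{bmatrix}
(-\partial_x^2-\partial_y^2+a^2-2\rho-2c^2\rho^{-2})f_1-2a\,\partial_xf_2\\
(-\partial_x^2-\partial_y^2+a^2-2\rho-2c^2s^2\rho^{-2})f_2+2a\,\partial_xf_1
\end{bmatrix}.
$$
The two potentials here are $V_1$ and $V_2$, which gives the result.
\end{proof}

It is convenient to write $\h=\g/\sqrt\rho$, and we keep this relation between
$\h$ and $\g=(g_1,g_2)$ from now on. For $l\ne0$ put
\begin{equation}\label{eq:FG}
F=\frac{g_2'+lsg_1}\rho,\qquad
G=\frac{l(sg_1'-s'g_1)+(l^2-2\rho)g_2}\rho.
\end{equation}
The following proposition is the key to the paper.

\begin{proposition}\label{pr:key}
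Let $l\ne0$. Then $H_l\h=0$ if and only if $F'=G$ and $G'=(l^2-2\rho)F$.
\end{proposition}

\begin{proof}
By~\eqref{eq:ode} we have $\rho^{1/2}(\rho^{-1/2})''=V_2+2\rho$. Hence
$H_l\h=-\rho^{-3/2}(E_1,E_2)$, where
\begin{align*}
E_1&=\rho g_1''-\rho'g_1'+(2\rho^2+2c^2-l^2\rho)g_1+2ls'g_2,\\
E_2&=\rho g_2''-\rho'g_2'+(2\rho^2-l^2\rho)g_2+2ls'g_1.
\end{align*}
Differentiating~\eqref{eq:FG} and using~\eqref{eq:ode}, we get
\begin{align*}
\rho^2(F'-G)&=\rho g_2''-\rho'g_2'+(2\rho^2-l^2\rho)g_2+2ls'(\rho+s^2)g_1=E_2,\\
\rho^2\bigl(G'-(l^2-2\rho)F\bigr)&=
ls\bigl(\rho g_1''-\rho'g_1'+(4\rho^2-2s'^2-l^2\rho)g_1\bigr)-l^2\rho'g_2=lsE_1.
\end{align*}
It remains to note that the zeros of $s$ are isolated.
\end{proof}

\subsection{Separation of variables}

Let $J=\diag(-1,1)$. Since $a$ is $Y$-antiperiodic, $H_l$ commutes with the
shift $\mathcal T\h(y)=J\h(y+Y)$. Denote by $N(l,\xi)$ and $Z(l,\xi)$ the
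numbers of negative and zero eigenvalues of $H_l$ on the vector functions
satisfying
\begin{equation}\label{eq:bc}
\h(y+Y)=e^{i\pi\xi}J\h(y).
\end{equation}
These numbers are even in $l$ because $H_{-l}=JH_lJ$, and even in $\xi$ because
$H_l$ is real. So it suffices to compute them for $l\geqslant0$ and
$\xi\in[0,1]$. Multiplication by $e^{-i\pi\xi y/Y}$ makes the boundary condition
independent of $\xi$. The min-max principle then shows that the eigenvalues are
continuous in $(l,\xi)$.

\begin{proposition}[cf.~{\cite[sec.~3.2 and~3.4]{morozov}}]\label{pr:sep}
If $r(c)=p/q$, then
$$
\Ind\widetilde O_{p/q}=\sum_{l,j}N(l,j/q),\qquad
\Nul\widetilde O_{p/q}=\sum_{l,j}Z(l,j/q).
$$
The sums are over all integers $l$ and $-q<j\leqslant q$, with the restriction
$j\equiv l\pmod2$ if $q$ is even.
\end{proposition}

\begin{proof}
The quadratic form of $L$ is $\iint\langle\rho LX,X\rangle\,dx\,dy$, so we may
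count the negative and zero eigenvalues of $\rho L$. Consider the sections with
periods $(2\pi,0)$ and $(0,2qY)$. Expand them in the Fourier modes $X_l(\h)$,
$l\in\Z$, and decompose $\h$ into eigenvectors of $\mathcal T$. Since
$\mathcal T^{2q}\h=\h$, the eigenvalues of $\mathcal T$ are $e^{i\pi j/q}$. If
$q$ is even, then the translation by $(\pi,qY)$ multiplies the component $(l,j)$
by $(-1)^{l+j}$. Now apply Proposition~\ref{pr:jac}.
\end{proof}

We also need the well-known bottom of the spectrum of the Lam\'e operator
$D=-\partial_y^2-2\rho$.

\begin{proposition}\label{pr:lame}
Under the condition~\eqref{eq:bc-scalar} the operator $D$ has exactly one
negative eigenvalue $-\mu(\xi)^2$. The function $\mu>0$ is strictly decreasing on
$[0,1]$, and
$$
\mu(0)=\mu_+,\qquad\mu(r)=1,\qquad\mu(1)=\mu_-.
$$
The kernel of $D$ is trivial for $\xi<1$ and is spanned by $s$ for $\xi=1$.
\end{proposition}

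\begin{proof}
By~\eqref{eq:ode}, $Dw_\pm=-\mu_\pm^2w_\pm$ and $Ds=0$. The function $w_+$ is
periodic and positive, while $w_-$ and $s$ are antiperiodic with one zero per
period. So $\lambda_1(0)=-\mu_+^2$, $\lambda_1(1)=-\mu_-^2$, and
$\lambda_2(1)=0$ in the notation of section~\ref{sec:not}. By monotonicity,
$\lambda_1<0<\lambda_3$ everywhere and $\lambda_2(\xi)>0$ for $\xi<1$. Finally,
$Df=-f$ and $f(y+Y)=e^{i\pi r}f(y)$, whence $\mu(r)=1$.
\end{proof}

\subsection{Case $l=0$}

\begin{proposition}\label{pr:l0}
For $\xi\in[0,1]$ we have
$$
N(0,\xi)=2+[\xi<2r-1],\qquad Z(0,\xi)=[\xi=2r-1]+[\xi=1].
$$
For $\xi=1$ the kernel is spanned by $\g=(0,s')$.
\end{proposition}

\begin{proof}
The operator $H_0$ is diagonal. Up to complex conjugation, the condition on $h_1$
is~\eqref{eq:bc-scalar} with $1-\xi$ in place of $\xi$. It follows
from~\eqref{eq:f} that $\sqrt\rho\,e^{\pm2i\theta}$ solve $h_1''=V_1h_1$. Their
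multipliers are $e^{\mp i\pi(2-2r)}$, and their real part has on average
$2r\in(1,2)$ zeros per period. Hence $\lambda_2(2-2r)=0$ for the operator
$-\partial_y^2+V_1$. Since $\lambda_2$ decreases, the first component gives
$1+[\xi<2r-1]$ negative and $[\xi=2r-1]$ zero eigenvalues.

The quadratic form of the second component is
$\int_0^Y(\rho^{-1}|g_2'|^2-2|g_2|^2)\,dy$, as one sees from $E_2$. Its index and
nullity are the numbers of eigenvalues $\lambda<2$ and $\lambda=2$ of the problem
$-(g_2'/\rho)'=\lambda g_2$ with the condition~\eqref{eq:bc-scalar}. This problem
has the same spectrum as $-F''=\lambda\rho F$. Indeed, for $\lambda\ne0$ the maps
$F=g_2'/\rho$ and $g_2=-F'/\lambda$ identify the eigenspaces, and for $\lambda=0$
both eigenspaces consist of the constants satisfying~\eqref{eq:bc-scalar}. Thus
the second component has the same index and nullity as $D$, and
Proposition~\ref{pr:lame} applies.
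\end{proof}

\subsection{Case $l\geqslant2$}

\begin{proposition}\label{pr:l2}
For $l\geqslant2$ and $\xi\in[0,1]$ we have $N(l,\xi)=0$ and
$Z(l,\xi)=[l=2\text{ and }\xi=1]$. For $(l,\xi)=(2,1)$ the kernel is spanned by
$\g=(\rho,s')$.
\end{proposition}

\begin{proof}
For $l=2$ and $\g=(\rho,s')$ formulas~\eqref{eq:FG} give $F=G=0$, so $H_2\h=0$.
(This is one of the Killing solutions listed in~\cite{morozov}.) In the variables
$h_\pm=h_1\pm h_2$ this solution has the components $\eta_\pm=\sqrt\rho(1\pm a)$,
which are \emph{positive}. In the same variables the potential of $H_l$ has the
diagonal entries $l^2\mp2la+\frac12(V_1+V_2)$ and the \emph{negative}
off-diagonal entry $-c^2/\rho$. So we can use the usual ground state substitution
$h_\pm=\eta_\pm z_\pm$, which gives
$$
(H_2\h)_\pm=-\eta_\pm^{-1}(\eta_\pm^2z_\pm')'+\frac{c^2}\rho\eta_\mp(z_\pm-z_\mp).
$$
We have $\eta_\pm(y+Y)=\eta_\mp(y)$, and~\eqref{eq:bc} becomes
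$z_\pm(y+Y)=-e^{i\pi\xi}z_\mp(y)$. Hence the boundary terms cancel when we
integrate by parts, and
$$
2\int_0^Y\langle H_2\h,\h\rangle\,dy=\int_0^Y\Bigl(\eta_+^2|z_+'|^2+
\eta_-^2|z_-'|^2+\frac{c^2}\rho\eta_+\eta_-|z_+-z_-|^2\Bigr)dy\geqslant0.
$$
Equality means that $z_+=z_-$ is a constant, which can be nonzero only for
$\xi=1$. For $l>2$ the matrix $H_l-H_2$ has the positive eigenvalues
$(l-2)(l+2\mp2a)$, so $H_l>0$.
\end{proof}

\subsection{Case $0<l<2$}

Put $\kappa=\sqrt{4-l^2}$ and
$$
R=s'^2+\kappa^2s^2=s^4+(2-l^2)s^2+1-c^2,\qquad P=\kappa^2-2\rho=2s^2+2-l^2.
$$
The function $R$ is positive since $s$ and $s'$ have no common zeros. Define
$$
S(y)=\int_0^y\frac{s^2}R\,dy,\qquad
K=\kappa^2(4R-P^2)=\kappa^2(l^2\kappa^2-4c^2).
$$
Thus $K$ does not depend on $y$. It vanishes exactly when
$l^2=2\pm2\sqrt{1-c^2}$, that is, at the two points $l=\mu_+\pm\mu_-$ of the
interval $(0,2)$.

\begin{proposition}\label{pr:explicit}
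The solutions of $H_l\h=0$ with $F\equiv0$ are exactly
\begin{equation}\label{eq:explicit}
g_1=-\frac{Ps'\,\Phi(S)+s\,\Phi'(S)}{l\sqrt R},\qquad g_2=\sqrt R\,\Phi(S),
\end{equation}
where $\Phi$ is a solution of the constant coefficient equation $\Phi''=K\Phi$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:key}, the solutions in question are those of the first
order system $F=G=0$. They form a space of dimension at most two. Indeed, this
system is regular on an interval where $s\ne0$, and a solution of $H_l\h=0$ is
determined by its restriction to an interval. So it suffices to check
that~\eqref{eq:explicit} satisfies $F=G=0$.

We have $R'=2ss'P$, $P'=4ss'$, and $l^2-2\rho=4s^2-P$. The first identity gives
$g_2'=-lsg_1$, that is, $F=0$. Write $lg_1=-A_0\Phi-A_1\Phi'$ with
$A_0=Ps'/\sqrt R$ and $A_1=s/\sqrt R$. Since $sA_1'-s'A_1=-s^3A_0/R$, the terms
with $\Phi'$ in $G$ cancel, and
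$$
\rho G=\bigl((4s^2-P)\sqrt R-(sA_0'-s'A_0)\bigr)\Phi-s^4R^{-3/2}\Phi''.
$$
Next,
$$
R^{3/2}(sA_0'-s'A_0)=R\bigl((4s^2-P)s'^2-2\rho s^2P\bigr)-P^2s^2s'^2.
$$
Using $R-s'^2=\kappa^2s^2$ twice, we see that the coefficient of $\Phi$ in
$R^{3/2}\rho G$ equals
$$
s^2R\bigl(\kappa^2(4s^2-P)+2\rho P\bigr)+P^2s^2s'^2
=s^2R(4\kappa^2s^2-P^2)+P^2s^2s'^2=\kappa^2s^4(4R-P^2).
$$
Hence $\rho G=s^4R^{-3/2}(K\Phi-\Phi'')=0$.
\end{proof}

If $K\leqslant0$, put $\psi_l=\sqrt{-K}\,S(Y)/\pi$.

\begin{proposition}\label{pr:kernel}
If $K\leqslant0$, then $0\leqslant\psi_l<1$. For all $0<l<2$ and $\xi\in[0,1]$ we
have
$$
Z(l,\xi)=[l=\mu(\xi)]+[K\leqslant0\text{ and }\xi=\psi_l].
$$
\end{proposition}

\begin{proof}
If $K\leqslant0$, then $\sqrt{-K}<2c\kappa\leqslant2\rho\kappa$. Therefore
$$
\pi\psi_l<\int_0^Y\frac{\kappa(s'^2+2\rho s^2)}R\,dy
=\int_0^Y\frac d{dy}\arg(s'+i\kappa s)\,dy=\pi,
$$
because $s'>0$ on $(0,Y)$, $s'(0)=s'(Y)=0$, and $s(0)<0<s(Y)$.

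Let $\h$ satisfy $H_l\h=0$ and~\eqref{eq:bc}. Then $F$
satisfies~\eqref{eq:bc-scalar}, and $DF=-l^2F$ by Proposition~\ref{pr:key}. By
Proposition~\ref{pr:lame}, the space of such $F$ has dimension $[l=\mu(\xi)]$.
The map $\h\mapsto F$ is onto this space. Indeed, let $l=\mu(\xi)$, let $w$ be
the corresponding eigenfunction of $D$, and take
\begin{equation}\label{eq:first}
\g=(lsw,\ -w').
\end{equation}
Then~\eqref{eq:bc} holds, $F=(2-l^2)w$, and $G=(2-l^2)w'$. Thus $H_l\h=0$, and
$F\ne0$ since $l^2\leqslant1+c<2$.

The kernel of the map $\h\mapsto F$ consists of the
solutions~\eqref{eq:explicit} that satisfy~\eqref{eq:bc}. The function $S$ is an
increasing bijection of $\R$ with $S(y+Y)=S(y)+S(Y)$. So~\eqref{eq:bc} is
equivalent to
$$
\Phi(t+S(Y))=e^{i\pi\xi}\Phi(t)\quad\text{for all }t.
$$
If $K>0$, this forces $\Phi=0$. If $K=0$, a nonzero $\Phi$ must be constant and
$\xi=0=\psi_l$. If $K<0$, the solutions $e^{\pm i\sqrt{-K}\,t}$ have the
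multipliers $e^{\pm i\pi\psi_l}$ with $0<\psi_l<1$. So there is one solution up
to a factor if $\xi=\psi_l$, and none for other $\xi\in[0,1]$.
\end{proof}

We can now count the negative eigenvalues for $\xi=0$ and $\xi=1$. For these two
values the reflection $\mathcal R\h(y)=(h_1(-y),-h_2(-y))$
preserves~\eqref{eq:bc}, and it commutes with $H_l$. We call $\h$ \emph{even} if
$\mathcal R\h=\h$ and \emph{odd} if $\mathcal R\h=-\h$. (Parity is needed only in
section~\ref{sec:lawson}.) By Propositions~\ref{pr:l2} and~\ref{pr:kernel}, the
following table lists all $l>0$ for which the kernel is nontrivial. Each kernel
is one-dimensional, and the generators for $l<2$ come from~\eqref{eq:explicit}
and~\eqref{eq:first}.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|cc}
&\multicolumn{3}{c|}{\xi=0}&\multicolumn{2}{c}{\xi=1}\\\hline
l&\mu_+-\mu_-&\mu_+&\mu_++\mu_-&\mu_-&2\\
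g_2&\sqrt R&-w_+'&\sqrt R&-w_-'&s'\\
\text{parity of }\h&\text{odd}&\text{even}&\text{odd}&\text{odd}&\text{even}
\end{array}
\end{equation}

\begin{proposition}\label{pr:ends}
Let $\xi\in\{0,1\}$ and $l\geqslant0$. Then $N(l,\xi)$ is the number of those
values listed in~\eqref{eq:table} for this $\xi$ which are greater than $l$. The
same holds separately for even and for odd vector functions.
\end{proposition}

\begin{proof}
By Propositions~\ref{pr:l0} and~\ref{pr:l2} we have $N(0,0)=3$, $N(0,1)=2$, and
$N(l,\xi)=0$ for $l\geqslant2$. The table has three entries for $\xi=0$ and two
for $\xi=1$. So equality holds in Claim~\ref{cl:count} for $l\in[0,2]$, which
proves the first statement. The inequalities of Claim~\ref{cl:count} for the two
parities add up to this equality, so they are equalities too.
\end{proof}

\subsection{Case $l=1$}

\begin{proposition}\label{pr:l1}
For $\xi\in[0,1]$ we have
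$$
N(1,\xi)=1+[\xi<r]+[c>c_0\text{ and }\xi<\psi],\qquad
Z(1,\xi)=[\xi=r]+[c\geqslant c_0\text{ and }\xi=\psi].
$$
\end{proposition}

\begin{proof}
For $l=1$ we have $K=3(3-4c^2)$ and $R=s^4+s^2+1-c^2$. Passing to the variable
$\gamma$, we get $S(Y)=\pi I(c)$. Thus $K\leqslant0$ exactly when
$c\geqslant c_0$, and then $\psi_1=\psi$. Also, $\mu(\xi)=1$ only for $\xi=r$.
So the formula for $Z$ follows from Proposition~\ref{pr:kernel}.

We have $\mu_-<1<\mu_+$, and $\mu_+-\mu_->1$ exactly when $c>c_0$. By
Proposition~\ref{pr:ends}, $N(1,0)=2+[c>c_0]$ and $N(1,1)=1$. Therefore
$$
N(1,0)-N(1,1)=1+[c>c_0]=\sum_{0<\xi\leqslant1}Z(1,\xi).
$$
The formula for $N$ follows from Claim~\ref{cl:count}, now with $\xi$ as the
parameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We insert Propositions~\ref{pr:l0}, \ref{pr:l2}, and~\ref{pr:l1} with $r=p/q$ and
$\xi=|j|/q$ into Proposition~\ref{pr:sep}. If $c>c_0$, let $e$ and $e_0$ be the
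numbers of integers $j$ with $|j|<q\psi$ and $|j|=q\psi$ respectively, where only
odd $j$ are counted if $q$ is even. If $c<c_0$, put $e=e_0=0$. For even $q$ the
number $p$ is odd and $2p-q$ is even. Hence each value of $l$ contributes as
follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
l&\text{index, $q$ odd}&\text{index, $q$ even}&\text{nullity}\\\hline
0&4q+2(2p-q)-1&2q+(2p-q)-1&3\\
\pm1&2q+(2p-1)+e&q+(p-1)+e&2+e_0\\
\pm2&0&0&1
\end{array}
$$
The other values of $l$ contribute nothing. So the index is $6q+8p-3+2e$ for odd
$q$ and $3q+4p-3+2e$ for even $q$, and the nullity is $9+2e_0$. This proves~1).
If $c>c_0$, then $e=2\lceil M\rceil-1$ for odd $q$ and $e=2\lceil M\rceil$ for
even $q$, while $e_0=2[M\in\Z]$. This proves~2).
\end{proof}

\begin{remark}
The function $\psi$ is strictly increasing on $[c_0,1]$. Indeed, multiply the
integrand of~\eqref{eq:I} by $\sqrt{4c^2-3}$. The logarithmic derivative of the
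product in $c$ is at least $\frac{4c}{4c^2-3}-1-\frac1{2c}>0$. Hence
$\psi(c)<\psi(1)=\sqrt{3/2}-1<1-p/q$, and so the bounds~\eqref{eq:morozov} hold
in both cases of Theorem~\ref{th:main}.

As an example of part~2), take $p/q=7/10$. Jensen's inequality gives
$r(0.9)\leqslant\sqrt{0.95/1.95}<0.7$, so $c>0.9$. For $c=0.9$ the denominator
in~\eqref{eq:I} is at most $3\sqrt{1.9}$, so
$\psi(0.9)\geqslant\sqrt{0.72}/(6\sqrt{1.9})>0.1$. Thus $0<M<1$, and
$\widetilde O_{7/10}$ has index $59$ and nullity $9$.
\end{remark}

\section{Proof of Theorem~\ref{th:arith}}\label{sec:arith}

\subsection{Irrationality of $r_0$}

We use the following theorem of Waldschmidt on periods of the third
kind~\cite[Chapter~3]{waldschmidt}, see also the survey~\cite{waldschmidt-survey}.
Let $\wp,\zeta,\sigma$ be the Weierstrass functions of a lattice with algebraic
invariants. Let $\omega\ne0$ be a period and $\eta=\zeta(z+\omega)-\zeta(z)$. If
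$v$ has infinite order modulo the lattice and $\wp(v)$ is algebraic, then
$\exp(\omega\zeta(v)-\eta v)$ is transcendental.

Let $c=c_0$. By~\eqref{eq:ode}, $\rho'^2=4(1-\rho)(\rho^2-\frac34)$. Hence
$\frac13-\rho(y)=\wp(z)$ with $z=y+\mathrm{const}$, where
$$
\wp'^2=4\bigl(\wp+\tfrac23\bigr)\bigl((\wp-\tfrac13)^2-\tfrac34\bigr).
$$
The invariants of $\wp$ are rational, and $Y$ is a period. Choose $v$ with
$\wp(v)=\frac13$ and $\wp'(v)=-2ic_0$. In the coordinates $U=4-12\wp$,
$W=12\sqrt3\,i\wp'$ the curve becomes
$$
W^2=(U-12)(U^2-108),
$$
and $v$ corresponds to the point $(0,36)$. The double of this point has
$U=57/4\notin\Z$. By the Nagell-Lutz theorem, $v$ has infinite order. Further,
$$
2i\theta'=\frac{\wp'(v)}{\wp(z)-\wp(v)}
=\frac d{dz}\log\Bigl(e^{2\zeta(v)z}\,\frac{\sigma(z-v)}{\sigma(z+v)}\Bigr).
$$
Integrating over the period $\omega=Y$, we get
$e^{2\pi ir_0}=\exp\bigl(2(Y\zeta(v)-\eta v)\bigr)$. This number is
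transcendental, so $r_0$ is irrational.\qed

\subsection{Exceptional fractions}

Consider the arc $\Gamma=\{(r(c),\psi(c)):c_0\leqslant c\leqslant1\}$. It is
parametrized injectively by $t=\sqrt{4c^2-3}\in[0,1]$, and the parametrization is
real analytic in a neighbourhood of $[0,1]$. If
$\Nul\widetilde O_{p/q}\ne9$, then $\Gamma$ contains a point $(p/q,j/q)$ with an
integer $0<j<q$. The Pila-Wilkie theorem~\cite{pila-wilkie} implies that a
compact subanalytic set which contains no connected semialgebraic set of positive
dimension has $O(Q^\varepsilon)$ rational points of height at most $Q$. So it
suffices to show that no nonzero polynomial $\Pi$ vanishes on a subarc of
$\Gamma$.

Suppose the contrary. The product $\Pi(r,\psi)\Pi(r,-\psi)$ is a nonzero
polynomial $\Pi_1(r,\psi^2)$. The functions $r(c)$ and
$\chi(c)=3(4c^2-3)I(c)^2$ are analytic on $(0,1)$, so $\Pi_1(r(c),\chi(c))=0$ on
the whole interval. Dividing by a power of $r-\frac12$, we may assume that the
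polynomial $\Pi_1(\frac12,\cdot)$ is nonzero.

Let $c\to0$. From $r(0)=\frac12$ and the inequality
$|\sqrt{t}-\sqrt{t'}|\leqslant\sqrt{|t-t'|}$ we get
$0<r(c)-\frac12\leqslant\sqrt c$. By Fatou's lemma $I(c)\to+\infty$, while
$$
I(c)\leqslant\frac1\pi\int_0^\pi\frac{d\gamma}{\sqrt{\sin^2\gamma+c}}=O(|\log c|).
$$
Thus $\chi(c)\to-\infty$, and for some $d$ we have
$$
\Pi_1\bigl(\tfrac12,\chi(c)\bigr)=\Pi_1\bigl(\tfrac12,\chi(c)\bigr)-\Pi_1\bigl(r(c),\chi(c)\bigr)
=O\bigl(\sqrt c\,|\log c|^d\bigr)\to0.
$$
This is impossible for a nonzero polynomial.\qed

\section{Proof of Theorem~\ref{th:lawson}}\label{sec:lawson}

Put $d_\pm=m\pm k$ if $mk$ is even and $d_\pm=(m\pm k)/2$ if $mk$ is odd. Let
$$
c=\frac{d_+^2-d_-^2}{d_+^2+d_-^2},\qquad\nu=\sqrt{\frac2{d_+^2+d_-^2}},
\qquad\text{so that}\quad\mu_\pm=d_\pm\nu.
$$
We use Lapointe's description of $\tilde\tau_{m,k}$~\cite[sec.~1.3
and~2.2]{lapointe}, with both variables rescaled by $\nu$. Up to an isometry of
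$\Sph^4$, the surface is given by
$$
\tilde u(x,y)=\Bigl(\frac{w_+e^{i\mu_+x}}{\sqrt2\,\mu_+},\
\frac{w_-e^{i\mu_-x}}{\sqrt2\,\mu_-},\ \frac s{\mu_+\mu_-}\Bigr).
$$
If $mk\not\equiv3\pmod4$, it is the torus with periods $(2\pi/\nu,0)$ and
$(0,2Y)$. If $mk\equiv3\pmod4$, then $d_+$ is even and $d_-$ is odd. In this case
it is the Klein bottle obtained as the quotient of this torus by
$\iota(x,y)=(x+\pi/\nu,-y)$.

\begin{proposition}\label{pr:lawson}
Proposition~\ref{pr:jac} holds for $\tilde u$ with the normal frame
$$
n_1=\frac1{\sqrt\rho}\Bigl(\frac{w_+e^{i\mu_+x}}{\sqrt2\,\mu_+},\
-\frac{w_-e^{i\mu_-x}}{\sqrt2\,\mu_-},\ -\frac{cs}{\mu_+\mu_-}\Bigr),\qquad
n_2=\frac{(-iw_-e^{i\mu_+x},\ iw_+e^{i\mu_-x},\ 0)}{\sqrt{2\rho}}.
$$
\end{proposition}

\begin{proof}
The identities $w_\pm^2=\rho\pm c$, $w_\pm'=-sw_\mp$, and $s'=w_+w_-$ show that
the induced metric is $\rho(dx^2+dy^2)$ and that the frame is orthonormal and
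normal. They also give
$$
\langle\partial_xn_1,n_2\rangle=-\frac{w_+w_-}\rho=-a,\quad
\langle\partial_yn_1,n_2\rangle=0,\quad
\tilde u_{xx}^\bot=-\frac c{\sqrt\rho}\,n_1,\quad
\tilde u_{xy}^\bot=-\frac{cs}{\sqrt\rho}\,n_2.
$$
Hence~\eqref{eq:data} holds, and together with the metric it determines $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lawson}]
Consider the torus first. As in Proposition~\ref{pr:sep}, the index and the
nullity are the sums of $N(j\nu,\xi)$ and of $Z(j\nu,\xi)$ over $j\in\Z$ and
$\xi\in\{0,1\}$. The five values of $l/\nu$ in~\eqref{eq:table} are
\begin{equation}\label{eq:five}
d_+-d_-,\qquad d_+,\qquad d_++d_-,\qquad d_-,\qquad2/\nu.
\end{equation}
By Proposition~\ref{pr:ends}, a value $t$ from this list contributes
$\#\{j:|j|<t\}=2\lceil t\rceil-1$ to the index. It contributes $2[t\in\Z]$ to the
nullity, and $j=0$ adds $1$ to the nullity by Proposition~\ref{pr:l0}. Hence
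$$
\Ind\tilde\tau_{m,k}=6d_++2d_-+2\lceil2/\nu\rceil-5,\qquad
\Nul\tilde\tau_{m,k}=9+2[2/\nu\in\Z].
$$

For the Klein bottle we have $n_1\circ\iota=n_1$ and $n_2\circ\iota=-n_2$. So
$X_{j\nu}(\h)$ is $\iota$-invariant exactly when $\mathcal R\h=(-1)^j\h$. Since
$J$ commutes with $\mathcal R$, the modes $j$ and $-j$ still contribute equally.
Thus for each value $t$ in~\eqref{eq:five} we count only those $j$ which have the
parity shown in~\eqref{eq:table}. Each of the first four values is itself an
integer of this parity, so it contributes $t-1$ to the index and $2$ to the
nullity. The last value contributes $2\lceil1/\nu\rceil-1$ to the index and
$2[1/\nu\in\Z]$ to the nullity. The solution $\g=(0,s')$ for $j=0$ is even, so it
descends. Hence
$$
\Ind\tilde\tau_{m,k}=3d_++d_-+2\lceil1/\nu\rceil-5,\qquad
\Nul\tilde\tau_{m,k}=9+2[1/\nu\in\Z].
$$

Finally, $2/\nu=2\sqrt{m^2+k^2}$ for even $mk$ and $2/\nu=\sqrt{m^2+k^2}$ for odd
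$mk$. In the latter case $m^2+k^2\equiv2\pmod4$ is not a square. Substituting the
values of $d_\pm$, we obtain the theorem.
\end{proof}

\begin{remark}[Discussion]\label{rem:disc}
The obstacle to an exact count in~\cite{morozov} was an undetermined root $s_2$
of a quadratic polynomial. For $c$ close to $1$, Proposition~\ref{pr:l1}
identifies it as $s_2=\cos\pi\psi(c)$. This expression reaches $1$ at $c=c_0$,
which explains the transition observed there numerically.

One arithmetic question remains open: can $M$ in Theorem~\ref{th:main} be an
integer? We expect that it cannot, so that $\Nul\widetilde O_{p/q}=9$ without
exceptions. It would suffice to show that $r(c)$ and $\psi(c)$ are never both
rational for $c\in(c_0,1)$. The transcendence theorem used in
section~\ref{sec:arith} does not give this, since $c$ need not be algebraic. In
the Lawson family the analogous coincidence does occur: for instance,
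$\Nul\tilde\tau_{4,3}=11$.
\end{remark}

\end{document}
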